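# The moduli space of maximal degenerations of a finite dimensional representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen, Huisgen-Zimmermann and Weyman proved that the degenerations of a module $M$ which are maximal among those with top $T$ have a projective fine moduli space $\operatorname{ModuliMax}(M,T)$, and asked which varieties arise in this way. We prove that this space is always either disconnected or rationally chain connected. In particular, it is never an elliptic curve. Conversely, every disconnected projective variety arises, over an algebra of Loewy length at most $4$ and from a module with two-dimensional top. This decides the question for all varieties which are not rationally chain connected. We also show that every irreducible projective variety appears as a component in Loewy length $3$, where only products of projective spaces were expected.

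## 1. Introduction and preliminaries

Let $\Lambda$ be a basic finite dimensional algebra, with radical $J$, over an algebraically closed field $K$ of arbitrary characteristic. The classification theorem of Derksen, Huisgen-Zimmermann and Weyman [1, Theorem B] provides two projective fine moduli spaces. The first, $\operatorname{ModuliMax}^T_{\mathbf d}$, classifies the modules with top $T$ and dimension vector $\mathbf d$ which have no proper degeneration with the same top. The second is the closed subvariety $\operatorname{ModuliMax}(M,T)$ formed by the degenerations of a given module $M$. We write $\operatorname{ModuliMax}(M)$ when $T=M/JM$.

Every projective variety is a space of the first kind [1, Examples 5.4]. The construction goes back to Huisgen-Zimmermann [4] and Hille [2], and Reineke [7] proved the analogous statement for quiver Grassmannians. The corresponding problem for spaces of the second kind is Question 4.6(2) of [1]; its top-stable case is also posed in the survey [6]. We show that here the answer is different: the moduli space of [1] has a geometric property beyond projectivity.

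The modules classified by these spaces are direct sums of local modules. By the *type* of such a module we mean the list, for each simple module $S$, of the dimensions of the indecomposable summands with top $S$.

**Theorem A. Geometric structure.** *The following conditions are equivalent:*

1. *$\operatorname{ModuliMax}(M,T)$ is connected.*
2. *$\operatorname{ModuliMax}(M,T)$ is rationally chain connected.*
3. *All maximal top-$T$ degenerations of $M$ have the same type.*

*They hold whenever $T$ is simple.*

On disconnected varieties, by contrast, there is no restriction at all.

**Theorem B. Realization.** *Let $V$ be a disconnected projective variety. There exist an algebra $\Lambda$ with $J^4=0$ and a module $M$ with two-dimensional top $T$ such that*
$$V\;\cong\;\operatorname{ModuliMax}(M)\;=\;\operatorname{ModuliMax}^T_{\mathbf d},\qquad \mathbf d=\underline{\dim}\,M .$$

Thus **a projective variety which is not rationally chain connected has the form $\operatorname{ModuliMax}(M,T)$ if and only if it is disconnected.** For instance, a nonzero abelian variety never occurs, but two disjoint copies of it do. We realize large families of rationally chain connected varieties as well, but we do not determine whether all of them occur.

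Our third result concerns the expectation, stated after Questions 4.6 in [1], that the irreducible components of $\operatorname{ModuliMax}(M)$ are products of projective spaces when $J^3=0$.

**Theorem C. Loewy length 3.** *For every projective variety $V$, the disjoint union of $V$ and a point occurs as $\operatorname{ModuliMax}(M)$ over an algebra with $J^3=0$. A projective cone over $V$ occurs with $J^3=0$ and $M$ local. Conversely, if $J^3=0$ and $M$ is local, then each irreducible component of $\operatorname{ModuliMax}(M)$ is ruled or stably rational.*

Section 2 shows that rational chain connectedness passes to the fixed locus of a unipotent group. Section 3 derives Theorem A. In Section 4 we reduce realization to a problem about invariant subspaces, and in Section 5 we prove Theorem C. The proof of Theorem B, in Section 6, glues two copies of the construction from Section 5.

*Notation, conventions, and supporting facts.*

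**Varieties.** Varieties are reduced and nonempty, but may be reducible. A *chain of rational curves* in $V$ is a connected finite union of images of morphisms $\mathbb P^1\to V$. We call $V$ *rationally chain connected* if any two points lie on such a chain, and this remains true over every algebraically closed extension of $K$. Connectedness, orbit closures and fixed loci are compatible with such extensions, so in the proofs it suffices to join $K$-points.

An irreducible variety is *ruled* if it is birational to some $Z\times\mathbb P^1$. It is *stably rational* if its product with some affine space is rational. The space of lines in a vector space $E$ is $\mathbb P(E)$, and $X^H$ denotes the fixed locus of a group $H$ in $X$.

**The acting groups.** Let $e_1,e_2,\dots$ be a full sequence of primitive idempotents of $\Lambda$, and $S_i=\Lambda e_i/Je_i$. Fix a nonzero module $M$ with dimension vector $\mathbf d=(d_i)$ and a semisimple module $T=\bigoplus S_i^{t_i}$ containing $M/JM$. We assume $t_i\le d_i$ for all $i$, since otherwise there is nothing to classify.

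Let $P=\bigoplus_{r=1}^t\Lambda z_r$ be the projective cover of $T$, where $\Lambda z_r\cong\Lambda e(r)$ and $z_r$ corresponds to the idempotent $e(r)\in\{e_i\}$. Write $M\cong P/C$, and put
$$G=\operatorname{Aut}_\Lambda(P),\qquad X_M=\overline{G.C}\subseteq \operatorname{Gr}(\dim C,P).$$
Let $\mathcal T\le G$ be the torus which rescales the $z_r$. Let $U\le G$ be the semidirect product of $\mathrm{id}+\operatorname{Hom}_\Lambda(P,JP)$ with the upper unitriangular matrices in $\operatorname{Aut}_\Lambda(T)=\prod\operatorname{GL}_{t_i}$. Then $U$ is connected and unipotent, and $B=\mathcal T\ltimes U$ is a Borel subgroup of $G$.

**The moduli spaces.** We use the following description from [1, Definition 4.2, Theorem 4.4, and the proof of Corollary 4.5].

* $\operatorname{ModuliMax}^T_{\mathbf d}$ is the variety of $B$-stable submodules $D\subseteq JP$ with $\underline{\dim}\,P/D=\mathbf d$. The point $D$ represents $P/D$.
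* Each such $D$ has the form $\bigoplus_r D_rz_r$, with left ideals $D_r\subseteq Je(r)$ satisfying $D_r\supseteq D_s$ whenever $r<s$ and $e(r)=e(s)$.
* $\operatorname{ModuliMax}(M,T)=\operatorname{ModuliMax}^T_{\mathbf d}\cap X_M$.

By the second item, the type of $P/D$ and the sequence $(\dim D_r)_{r\le t}$ determine each other.

## 2. Fixed points of unipotent groups and of tori

We begin with a standard form of curve selection. For orbit closures, compare [5, Proposition 3.6], which rests on a result of Kollár.

**Lemma 2.1.** *Let $A^\circ$ be a dense open subset of a vector space $A$, let $f$ be a morphism from $A^\circ$ to a projective space, and let $X=\overline{f(A^\circ)}$. For every $x\in X$ there is a Laurent polynomial $a(\tau)\in A[\tau,\tau^{-1}]$, with values in $A^\circ$ for almost all $\tau$, such that $x=\lim_{\tau\to0}f(a(\tau))$. In particular, $X$ is rationally chain connected.*

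*Proof.* We may assume $A\neq0$. In the closure of the graph of $f$ inside $\mathbb P(A\oplus K)\times X$, choose a point over $x$ and an irreducible curve through it which meets the graph. Normalizing this curve and completing gives a point $a(\tau)\in A^\circ\bigl(K((\tau))\bigr)$ with $\lim f(a(\tau))=x$.

Fix an affine chart around $x$. The properties of $a(\tau)$ say that finitely many rational functions are defined and nonzero at $a(\tau)$, and that the coordinates of $f(a(\tau))$ differ from those of $x$ by elements of $\tau K[[\tau]]$. These conditions are $\tau$-adically open. Hence they also hold for a sufficiently long truncation of $a(\tau)$.

The resulting rational curve joins $x$ to a point of $f(A^\circ)$. Any two points of $f(A^\circ)$ are joined by the closure of the image of a line in $A$. ∎

Since $G$ is open in the vector space $\operatorname{End}_\Lambda(P)$, the variety $X_M$ is rationally chain connected.

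Horrocks [3] proved that a connected unipotent group acting on a connected complete variety has connected fixed locus. We need the counterpart for chains of rational curves.

**Proposition 2.2.** *Let a connected unipotent group $H$ act linearly on $E$, and let $X\subseteq\mathbb P(E)$ be closed and $H$-stable. If $X$ is rationally chain connected, then so is $X^H$.*

*Proof.* First let $H=\mathbb G_a$. For $x\in X$ put $\ell(x)=\lim_{\lambda\to\infty}\lambda.x$. This point is fixed, and it is the only fixed point in the orbit closure $\mathbb G_a.x\cup\{\ell(x)\}$.

We claim that, for every morphism $\gamma:\mathbb P^1\to X$, any two of the points $\ell(\gamma(s))$ lie on a chain of rational curves in $X^H$.

Let $\Gamma\subseteq\mathbb P^1\times\mathbb P^1\times X$ be the closure of the graph of
$$f:\mathbb A^1\times\mathbb P^1\to X,\qquad(\lambda,s)\mapsto\lambda.\gamma(s),$$
and let $Z$ be the image in $X$ of $\Gamma\cap\{\lambda=\infty\}$. The set $Z$ contains all the points $\ell(\gamma(s))$. It is $H$-stable, because $\Gamma$ is stable under the action $\mu.(\lambda,s,x)=(\lambda+\mu,s,\mu.x)$.

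By elimination of indeterminacy on smooth surfaces, $f$ extends to a morphism $\tilde f:S\to X$, where $\pi:S\to\mathbb P^1\times\mathbb P^1$ is a composition of blow-ups of points over $\{\infty\}\times\mathbb P^1$. Then $\Gamma=(\pi,\tilde f)(S)$, so
$$Z=\tilde f\bigl(\pi^{-1}(\{\infty\}\times\mathbb P^1)\bigr).$$
This preimage is a connected union of projective lines. Hence $Z$ is either a point, in which case the claim is clear, or a connected curve with rational components.

Each component of $Z$ is $H$-stable. A component containing a non-fixed point is the closure of the orbit of that point, so it has only one fixed point. Moreover, the intersection of two distinct components is finite and stable, so it consists of fixed points.

Given fixed points $p,q\in Z$, choose distinct components $Z_1,\dots,Z_m$ and points $p=p_0,p_1,\dots,p_m=q$ with $p_{i-1},p_i\in Z_i$. All the $p_i$ are fixed. If $p_{i-1}\ne p_i$, then $Z_i$ has two fixed points and is therefore contained in $X^H$. These components join $p$ to $q$, which proves the claim.

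Now let $x,y\in X^H$. Choose points $x=x_0,\dots,x_m=y$ such that consecutive ones lie on a rational curve in $X$. By the claim, $\ell(x_{i-1})$ and $\ell(x_i)$ are joined by a chain in $X^H$. Since $\ell(x)=x$ and $\ell(y)=y$, this settles the case $H=\mathbb G_a$.

In general, we induct on $\dim H$. Choose a closed connected normal subgroup $H'$ with $H/H'\cong\mathbb G_a$. The variety $X^{H'}=X\cap\mathbb P(E^{H'})$ is rationally chain connected by induction, and $H/H'$ acts linearly on $E^{H'}$. The first case applies. ∎

Next, let a torus $\mathcal T$ act linearly on $E=\bigoplus_\chi E_\chi$. If $Z\subseteq\mathbb P(E)$ is closed and stable, then $Z^{\mathcal T}$ is the disjoint union of the closed sets $Z\cap\mathbb P(E_\chi)$. We call $\chi$ the *weight* of the points of this set.

**Observation 2.3.** *If all points of $Z^{\mathcal T}$ have the same weight, then $Z=Z^{\mathcal T}$.*

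*Proof.* Choose a one-parameter subgroup of $\mathcal T$ on which the weights of $E$ remain distinct. Suppose $[v]\in Z$ and $v$ has two nonzero weight components. Then the limits of $[v]$ at $0$ and at $\infty$ are points of $Z^{\mathcal T}$ with different weights. ∎

## 3. The structure of the moduli space

The points of $X_M$ need not lie in $JP$ when $T$ is larger than the top of $M$. The $B$-fixed points always do.

**Observation 3.1.** $\operatorname{ModuliMax}(M,T)=(X_M)^B$.

*Proof.* Let $D\in(X_M)^B$. Like every point of $X_M$, it is a submodule with $\underline{\dim}\,P/D=\mathbf d$. We must show that $D\subseteq JP$.

Stability under $\mathcal T$ gives $D=\bigoplus_r(D\cap\Lambda z_r)$. If $D\not\subseteq JP$, it follows that $z_r\in D$ for some $r$; say $e(r)=e_i$. Every element of $e_iJP$ has the form $h(z_r)$ with $h\in\operatorname{Hom}_\Lambda(P,JP)$. Since $\mathrm{id}+h\in B$, we obtain $Kz_r+e_iJP\subseteq D$. Thus $d_i=\dim e_i(P/D)\le t_i-1$, contrary to $t_i\le d_i$. ∎

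The following result contains Theorem A.

**Theorem 3.2.** *The projective variety $(X_M)^U$ is rationally chain connected, and $\operatorname{ModuliMax}(M,T)$ is its fixed locus under $\mathcal T$. The following conditions are equivalent:*

1. *$\operatorname{ModuliMax}(M,T)$ is connected.*
2. *$\operatorname{ModuliMax}(M,T)$ is rationally chain connected.*
3. *All maximal top-$T$ degenerations of $M$ have the same type.*
4. *$\operatorname{ModuliMax}(M,T)=(X_M)^U$.*

*They are satisfied if $T$ is simple.*

*Proof.* We use the Plücker embedding of $X_M$ in $\mathbb P(\bigwedge^{\dim C}P)$. Lemma 2.1 and Proposition 2.2 show that $(X_M)^U$ is rationally chain connected. It is $\mathcal T$-stable, since $\mathcal T$ normalizes $U$. Its $\mathcal T$-fixed locus is $\operatorname{ModuliMax}(M,T)$ by Observation 3.1.

The weight of a point $D=\bigoplus D_rz_r$ of the moduli space is the character
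$$(c_1,\dots,c_t)\mapsto\prod_r c_r^{\dim D_r}.$$
So two points have the same weight precisely when the corresponding modules have the same type. The weight is locally constant, which gives (1)⇒(3). Observation 2.3, applied to $(X_M)^U$, gives (3)⇒(4). The implications (4)⇒(2)⇒(1) are now immediate.

If $T$ is simple, all the modules in question are local and of the same dimension, so (3) holds. ∎

**Corollary 3.3.** *If $\operatorname{ModuliMax}(M,T)$ is connected, then every morphism from it to a projective variety without rational curves is constant. In particular, $\operatorname{ModuliMax}(M,T)$ is never a nonzero abelian variety or an irreducible curve of positive geometric genus.* ∎

For special algebras there is a further restriction, which also affects the disconnected case. It explains why the construction in Section 6 needs oriented cycles.

**Proposition 3.4.** *Suppose that the quiver of $\Lambda$ has no oriented cycles, or that $J^2=0$ and $T=M/JM$. Then some connected component of $\operatorname{ModuliMax}(M,T)$ is irreducible and unirational.*

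*Proof.* Suppose first that there are no oriented cycles. Choose integers $w_r$ such that $w_s>w_r$ whenever $\operatorname{Hom}_\Lambda(\Lambda z_r,Jz_s)\neq0$, and whenever $s<r$ and $e(s)=e(r)$. Grade $P$ by giving $\Lambda z_r$ the degree $w_r$. For each $u\in U$, the map $u-\mathrm{id}$ strictly raises degrees on $P$, and the same holds for the induced action on exterior powers.

In the second case, all points of $X_M$ lie in $JP$, on which $\mathrm{id}+\operatorname{Hom}_\Lambda(P,JP)$ acts trivially. We then work with $JP$ instead of $P$ and impose only the second set of inequalities.

Since the inequalities are strict, we may also assume that distinct $\mathcal T$-weights on the Plücker space have distinct degrees. Let $E$ be the span of the affine cone over $X_M$, and let $\chi$ be its weight of highest degree. Then $U$ acts trivially on $E_\chi$. Hence $Y=X_M\cap\mathbb P(E_\chi)$ is an open and closed subset of $(X_M)^B$.

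If $[v]\in X_M$ has nonzero component $v_\chi$, then $[v_\chi]$ is the limit of $[v]$ under $z_r\mapsto\tau^{w_r}z_r$ as $\tau\to\infty$. Thus $[v]\mapsto[v_\chi]$ maps a dense open subset of $X_M$ onto $Y$. Since $X_M$ is irreducible and unirational, so is $Y$. ∎

## 4. Realization

All our examples come from triangular matrix algebras. Let $R$ be a basic finite dimensional algebra with radical $\mathfrak n$, and let $N$ be a finite dimensional left $R$-module. We write $\operatorname{Gr}_R(k,N)$ for the variety of all submodules of $N$ of total dimension $k$.

**Lemma 4.1.** *Let $C\subseteq N$ be any $k$-dimensional subspace. There exist an algebra $\Lambda$ and a $\Lambda$-module $M$, with top $T$ and dimension vector $\mathbf d$, such that*
$$\operatorname{ModuliMax}^T_{\mathbf d}=\operatorname{Gr}_R(k,N),\qquad \operatorname{ModuliMax}(M)=\operatorname{Gr}_R(k,N)\cap\overline{R^\times.C}.$$
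*Moreover, $\dim T=\dim R/\mathfrak n$, the algebra $\Lambda$ has one more simple module than $R$, and $\mathfrak n^m=0$ implies $J^{m+1}=0$.*

*Proof.* Regard $N$ as a right $R^{\mathrm{op}}$-module and put
$$\Lambda=\begin{pmatrix}R^{\mathrm{op}}&0\\ N&K\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad P=\Lambda e=R^{\mathrm{op}}\oplus N .$$
Then $J^j=\mathfrak n^j\oplus\mathfrak n^{j-1}N$ for $j\geq1$. The top $T$ of $P$ is a sum of $\dim R/\mathfrak n$ pairwise nonisomorphic simple modules.

Every subspace of $N=(1-e)P$ is a $\Lambda$-submodule of $JP$. So $M=P/C$ is a module with top $T$. The submodules $D\subseteq P$ with the dimension vector of $C$ satisfy $eD=0$, and hence are precisely the $k$-dimensional subspaces of $N$.

Right multiplication identifies $\operatorname{End}_\Lambda(P)$ with $R$, acting on $N$ in the given way. As $T$ has no repeated summands, $B=G=R^\times$. The units span $R$, so a subspace of $N$ is $B$-stable exactly when it is an $R$-submodule. ∎

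This already yields many connected examples.

**Proposition 4.2.** *For $0<k<\dim N$, the variety $\operatorname{Gr}_R(k,N)$ occurs as $\operatorname{ModuliMax}(M)$. If $R$ is local, then $M$ can be chosen local.*

*Proof.* Let $R$ act on $C=K^k$ through an algebra homomorphism $R\to K$. The trivial extension $R^+=R\ltimes\operatorname{Hom}_K(C,N)$ acts on $N^+=C\oplus N$. It is basic, and it is local if $R$ is.

The orbit of $C$ under the units of $R^+$ contains the graphs of all linear maps $C\to N$. It is therefore dense in $\operatorname{Gr}(k,N^+)$. An $R^+$-submodule which is not contained in $N$ contains $N$, and so has dimension greater than $k$. Hence $\operatorname{Gr}_{R^+}(k,N^+)=\operatorname{Gr}_R(k,N)$, and Lemma 4.1 applies. ∎

For example, the reduced punctual Hilbert schemes occur for local modules. By Theorem 3.2, the varieties $\operatorname{Gr}_R(k,N)$ are rationally chain connected when $R$ is local. Ringel [8, Section 4] showed this directly for $\mathfrak n^2=0$.

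We now state the precise form of Theorem B. Its proof is in Section 6.

**Theorem 4.3.** *Let $V$ be a disconnected projective variety. There exist an algebra $\Lambda$ with three simple modules and $J^4=0$, and a module $M$ with top $T=S_1\oplus S_2$ and dimension vector $\mathbf d$, such that*
$$\operatorname{ModuliMax}(M)=\operatorname{ModuliMax}^T_{\mathbf d}\cong V.$$

The dimension of the top is minimal, by Theorem 3.2. By Proposition 3.4, applied to two disjoint elliptic curves, one can require neither an acyclic quiver nor $J^2=0$.

**Corollary 4.4.** *For a projective variety $V$ which is not rationally chain connected, the following are equivalent:*

1. *$V\cong\operatorname{ModuliMax}(M,T)$ for some $\Lambda$, $M$ and $T$.*
2. *$V\cong\operatorname{ModuliMax}(M)$ with $J^4=0$ and $\dim M/JM=2$.*
3. *$V$ is disconnected.*

*Proof.* Combine Theorems 3.2 and 4.3. ∎

**Questions 4.5.** We leave two points open.

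1. Does every rationally chain connected projective variety occur? A nodal plane cubic is a test case.
2. Can $J^4=0$ be replaced by $J^3=0$ in Theorem 4.3? By Theorem 5.2 below, the variety $V$ occurs as $\operatorname{ModuliMax}(M)$ with $J^3=0$ if it has an isolated point.

## 5. Examples in Loewy length 3

Let $V$ be a projective variety. After a Veronese embedding, $V$ is the zero set of a family of quadratic forms. This is also the first step in Van den Bergh's proof of Reineke's theorem; see [8, Appendix].

We may add coordinates to the ambient space, with their squares as additional equations. So, for every sufficiently large odd $n$, we can assume that $V$ is a proper closed subvariety of $\mathbb P(E)$, cut out by quadrics, with $\dim E=n$. Put
$$A(V)=\{a\in\operatorname{Hom}_K(E,E^*)\mid\langle av,v\rangle=0\text{ for all }[v]\in V\}.$$
For $v\in E$, let $v^\perp\subseteq E^*$ be its annihilator. We fix a basis of $E$ in order to form determinants and adjugates.

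**Lemma 5.1.** *Let $0\neq v\in E$.*

(a) *If $[v]\in V$, then $A(V)v=v^\perp$. Otherwise $A(V)v=E^*$.*

(b) *Some $a_v\in A(V)$ has kernel $Kv$ and image $v^\perp$. Its adjugate is $\varphi\mapsto c\langle\varphi,v\rangle v$ for some $c\neq0$.*

(c) *$A(V)$ contains an isomorphism.*

*Proof.* (a) All alternating maps belong to $A(V)$. Choose $\psi\in E^*$ with $\psi(v)=1$. For $\varphi\in v^\perp$, the alternating map $w\mapsto\psi(w)\varphi-\varphi(w)\psi$ sends $v$ to $\varphi$. Thus $A(V)v\supseteq v^\perp$, with equality if $[v]\in V$.

If $[v]\notin V$, some quadratic form vanishes on $V$ but not at $v$. In any characteristic it can be written as $w\mapsto\langle aw,w\rangle$. Then $a\in A(V)$ and $av\notin v^\perp$.

(b) Pull back a symplectic form from the even-dimensional space $E/Kv$. The adjugate of the resulting map $a_v$ has rank one, image $\ker a_v$, and kernel $\operatorname{im}a_v$.

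(c) Take $[v]\notin V$ and $a\in A(V)$ with $\langle av,v\rangle\neq0$. The coefficient of $\tau$ in $\det(a_v+\tau a)$ is $c\langle av,v\rangle\ne0$. ∎

**Theorem 5.2.** *Each of the following varieties occurs as $\operatorname{ModuliMax}(M)$ over an algebra with $J^3=0$:*

(a) *the projective cone over the image of $V$ under $[v]\mapsto[v\otimes v]$, with $M$ local;*

(b) *the disjoint union of $V$ and a point, with $\dim M/JM=2$.*

*Proof.* Let $A=A(V)$ act on $N=E\oplus E^*$, by the given maps on $E$ and by zero on $E^*$. We apply Lemma 4.1 with $C=E$ and $k=n$.

(a) Take $R=K\oplus A$, a local algebra whose radical has square zero. Let $D\ne E^*$ be an $n$-dimensional submodule, and let $D'\neq0$ be its projection to $E$. The space $D\cap E^*$ has dimension $n-\dim D'$ and contains $Av$ for every $v\in D'$. By Lemma 5.1(a), we get $D'=Kv$ with $[v]\in V$, and $D\cap E^*=v^\perp$.

Consequently, the $n$-dimensional submodules are exactly the spaces
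$$D(v;\lambda,\mu)=v^\perp\oplus K(\lambda\psi+\mu v),\qquad[v]\in V,\quad[\lambda:\mu]\in\mathbb P^1,$$
where $\psi\in E^*$ satisfies $\psi(v)=1$.

Let $\omega$ generate $\bigwedge^nE^*$. Contraction with $\omega$ identifies $E$ with $\bigwedge^{n-1}E^*$, and the Plücker vector of $D(v;\lambda,\mu)$ is
$$(\lambda\psi+\mu v)\wedge\iota_v\omega=\lambda\omega+\mu\,v\wedge\iota_v\omega .$$
This is the point $[\lambda:\mu\,v\otimes v]$ of $\mathbb P(K\oplus(E\otimes E))$. Hence $\operatorname{Gr}_R(n,N)$ is the asserted cone.

It remains to show that the cone lies in $\overline{R^\times.C}$. The orbit consists of the graphs of the maps in $A$. Given $[v]\in V$, put $a(\tau)=a_v+\tau b$, where $b\in A$ is an isomorphism, and let $\delta(\tau)=\det a(\tau)$. This polynomial is nonzero. For $\mu\ne0$ and $\delta(\tau)\neq0$, the graph of $(\mu\delta(\tau))^{-1}a(\tau)$ equals
$$\{\varphi+\mu\operatorname{adj}(a(\tau))\varphi\mid\varphi\in E^*\}.$$
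By Lemma 5.1(b), its limit at $\tau=0$ is $D(v;1,c\mu)$. These points are dense in the cone.

(b) Enlarge $R$ by the two projections of $E\oplus E^*$. The radical is unchanged, and the orbit closure still contains the cone. The space $D(v;\lambda,\mu)$ is stable under the projections exactly when $\lambda\mu=0$. So the submodules which remain are the vertex and the base of the cone. ∎

By part (b), every irreducible projective variety is a component of some $\operatorname{ModuliMax}(M)$ in Loewy length $3$. By part (a), every ruled birational class appears for a local module. The next result limits what else can appear for local modules, and completes the proof of Theorem C.

**Proposition 5.3.** *Let $J^3=0$ and let $M$ be local. All irreducible components of $\operatorname{ModuliMax}(M)$ are ruled, with at most one exception. An exceptional component is stably rational.*

*Proof.* Write $M=P/C$ with $P$ local. Put $C_0=C\cap J^2P$, choose a vector space decomposition $C=E\oplus C_0$, and let $F=J^2P/C_0$.

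Every $h\in\operatorname{Hom}_\Lambda(P,JP)$ maps $JP$ into $J^2P$ and annihilates $J^2P$. The induced maps form a subspace $A\subseteq\operatorname{Hom}_K(E,F)$. After factoring out $C_0$, the variety $X_M$ becomes the closure of the set of graphs $\Gamma(a)\subseteq E\oplus F$ with $a\in A$. The moduli space $Y=\operatorname{ModuliMax}(M)$ consists of the $A$-stable points of $X_M$.

Rescaling $F$ defines an action of $K^*$ on $X_M$ which preserves $Y$ and each of its irreducible components. A component with nontrivial action is ruled. Indeed, its function field is generated by eigenfunctions, and so is generated over the field of invariants by a single transcendental eigenfunction of least positive weight.

Let $\rho$ be the maximal rank of an element of $A$, let $A^\circ\subseteq A$ be the locus of rank $\rho$, and put
$$\Sigma=\overline{\{\ker a\oplus\operatorname{im}a\mid a\in A^\circ\}}.$$
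We have $\ker a\oplus\operatorname{im}a=\lim_{\tau\to\infty}\Gamma(\tau a)$. For $a\in A^\circ$ and $b\in A$, the vanishing of the $(\rho+1)$-minors of $a+\tau b$ gives $b(\ker a)\subseteq\operatorname{im}a$. Thus $\Sigma$ is an irreducible subvariety of $Y$.

Over a dense open set of points $E'\oplus F'$ of $\Sigma$, the spaces $\{a\in A\mid aE'=0,\ aE\subseteq F'\}$ form a vector bundle. The projection from its total space to $A$ is birational, with inverse $a\mapsto(\ker a\oplus\operatorname{im}a,\,a)$. Hence $\Sigma$ is stably rational.

It now suffices to show that a component $Y'$ which is fixed pointwise by $K^*$ equals $\Sigma$. Let $D\in Y'$ lie on no other component. Then $D=E'\oplus F'$ with $E'\subseteq E$, $F'\subseteq F$ and $AE'\subseteq F'$.

By Lemma 2.1, $D=\lim_{\tau\to0}\Gamma(a(\tau))$ for a Laurent polynomial $a(\tau)$ of generic rank $\rho$. The Smith normal form provides bases $(x_i)$ of $E[[\tau]]$ and $(y_i)$ of $F[[\tau]]$ such that
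$$a(\tau)x_i=\tau^{m_i}y_i\quad(i\le\rho),\qquad a(\tau)x_i=0\quad(i>\rho).$$
The limit $D$ is spanned by the vectors $y_i(0)$ with $m_i<0$, the vectors $x_i(0)+y_i(0)$ with $m_i=0$, and the $x_i(0)$ for all remaining $i$. Since $D=E'\oplus F'$, no $m_i$ is zero.

Suppose some $m_i$ is positive, and let $m$ be the least positive one. The point
$$D_1=\lim_{\tau\to0}\Gamma(\tau^{-m}a(\tau))\in X_M$$
satisfies $F'\subseteq D_1\subseteq E'\oplus F$. It is therefore $A$-stable and lies in $Y$. By the description of limits just given, $D_1$ is not $K^*$-fixed, and the closure of its $K^*$-orbit contains $D$. This irreducible curve must lie in $Y'$, a contradiction.

Hence all $m_i$ are negative, and $D=\lim_{\tau\to0}\bigl(\ker a(\tau)\oplus\operatorname{im}a(\tau)\bigr)\in\Sigma$. Such points $D$ are dense in $Y'$, so $Y'=\Sigma$. ∎

## 6. Proof of Theorem 4.3. Construction of the module

Write $V=V_1\sqcup V_2$ with $V_1$ and $V_2$ closed and nonempty. Theorem 5.2(b) realizes each $V_i$ together with one extra point. We interlock the two constructions so that the extra point of each becomes a point of the other variety.

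### Part A. The algebra

For $i\in\{1,2\}$, let $i'$ be the other index. Choose embeddings $V_i\subset\mathbb P(E_i)$ as in Section 5, with $E_1$ and $E_2$ of the same odd dimension $n$, and put $A_i=A(V_i)$. Pick points $[v_i]\in V_i$, and let $H_i=v_i^\perp\subset E_i^*$. Define
$$N_1=E_1\oplus H_2,\qquad N_2=E_2\oplus H_1,\qquad N=N_1\oplus N_2,\qquad k=2n-1 .$$
Thus $\dim N_1=\dim N_2=k$. Choose linear isomorphisms
$$j_i:E_i^*\longrightarrow Kv_{i'}\oplus H_i\subseteq N_{i'}$$
which restrict to the identity on $H_i$.

For $a\in A_i$, let $\tilde a\in\operatorname{End}_K(N)$ be equal to $j_i\circ a$ on $E_i$, and zero on $E_{i'}\oplus H_1\oplus H_2$. Let $R\subseteq\operatorname{End}_K(N)$ be the algebra generated by these maps and by the projections $\varepsilon_i$ onto $N_i$.

Let $\mathfrak n$ be the span of all nonempty products of maps $\tilde a$. It is an ideal of $R$, since $\tilde a=\varepsilon_{i'}\tilde a\varepsilon_i$ for $a\in A_i$. We have $A_iv_i=H_i$ by Lemma 5.1(a). Hence every $\tilde a$ maps each term of the chain
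$$N\ \supseteq\ Kv_1\oplus Kv_2\oplus H_1\oplus H_2\ \supseteq\ H_1\oplus H_2\ \supseteq\ 0$$
into the next. It follows that $\mathfrak n^3=0$, and that $R=K\varepsilon_1\oplus K\varepsilon_2\oplus\mathfrak n$ is basic with two simple modules.

### Part B. The submodules of dimension $k$

For $[v]\in V_i$, put
$$D_i(v)=(Kv\oplus H_{i'})\oplus j_i(v^\perp)\ \subseteq\ N_i\oplus N_{i'} .$$
This space has dimension $n+(n-1)=k$.

**Lemma 6.1.** *The $k$-dimensional $R$-submodules of $N$ are exactly the $D_i(v)$. Consequently, $\operatorname{Gr}_R(k,N)\cong V_1\sqcup V_2$.*

*Proof.* The space $D_i(v)$ is stable under $\varepsilon_1$ and $\varepsilon_2$. Its projection to $E_i$ is $Kv$, and for $a\in A_i$ we have $\tilde av=j_i(av)\in j_i(v^\perp)$. Its projection to $E_{i'}$ lies in $Kv_{i'}$, and for $a\in A_{i'}$ we have $\tilde av_{i'}\in H_{i'}$. So $D_i(v)$ is a submodule.

Conversely, let $D=(D\cap N_1)\oplus(D\cap N_2)$ be a submodule of dimension $2n-1$. For one of the two indices,
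$$\dim(D\cap N_i)\ge n\qquad\text{and}\qquad\dim(D\cap N_{i'})\le n-1 .$$
Since $\dim H_{i'}=n-1$, the projection $L$ of $D\cap N_i$ to $E_i$ is nonzero.

For each nonzero $v\in L$ we have $j_i(A_iv)\subseteq D\cap N_{i'}$. Lemma 5.1(a) and the bound on the dimension force $[v]\in V_i$ and $D\cap N_{i'}=j_i(v^\perp)$. The last equality determines $[v]$, so $L=Kv$. Thus $D\cap N_i\subseteq Kv\oplus H_{i'}$, and equality holds for reasons of dimension. This shows $D=D_i(v)$.

The map $[v]\mapsto D_i(v)$ is a morphism. On its image, projection to $E_i$ has constant rank one and provides an inverse morphism. So it is a closed embedding of $V_i$. The two images are disjoint, because $\dim(D\cap N_1)$ equals $n$ on the first and $n-1$ on the second. ∎

### Part C. One orbit closure contains all these submodules

Let $C\subseteq N_1\oplus N_2$ be the graph of any linear isomorphism $N_1\to N_2$. It has dimension $k$.

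**Lemma 6.2.** $\operatorname{Gr}_R(k,N)\subseteq\overline{R^\times.C}$.

*Proof.* The limits of $(\varepsilon_1+\tau\varepsilon_2)C$ at $\tau=0$ and $\tau=\infty$ are $N_1$ and $N_2$, respectively. Both spaces, and hence their orbit closures, lie in $\overline{R^\times.C}$.

Given $[v]\in V_i$, use Lemma 5.1(b) to choose $a\in A_i$ with kernel $Kv$ and image $v^\perp$. The restriction $\tilde a|_{N_i}:N_i\to N_{i'}$ has kernel $Kv\oplus H_{i'}$ and image $j_i(v^\perp)$. The element $1+\tau\tilde a$ is a unit of $R$, and $(1+\tau\tilde a)N_i$ is the graph of $\tau\tilde a|_{N_i}$. Therefore
$$\lim_{\tau\to\infty}(1+\tau\tilde a)N_i=\ker(\tilde a|_{N_i})\oplus\operatorname{im}(\tilde a|_{N_i})=D_i(v).$$
The claim follows from Lemma 6.1. ∎

Now apply Lemma 4.1 to $R$, $N$ and $C$. By Part A, the resulting algebra $\Lambda$ has three simple modules and satisfies $J^4=0$, and the module $M$ has top $T=S_1\oplus S_2$. Lemmas 6.1 and 6.2 give
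$$\operatorname{ModuliMax}(M)=\operatorname{ModuliMax}^T_{\mathbf d}=\operatorname{Gr}_R(k,N)\cong V .$$
This proves Theorem 4.3. ∎

## References

1. H. Derksen, B. Huisgen-Zimmermann and J. Weyman, *Top-stable degenerations of finite dimensional representations II*, arXiv:1407.2691.
2. L. Hille, *Tilting line bundles and moduli of thin sincere representations of quivers*, An. Şt. Univ. Ovidius Constanţa 4 (1996), 76–82.
3. G. Horrocks, *Fixed point schemes of additive group actions*, Topology 8 (1969), 233–242.
4. B. Huisgen-Zimmermann, *The geometry of uniserial representations of finite dimensional algebras I*, J. Pure Appl. Algebra 127 (1998), 39–72.
5. B. Huisgen-Zimmermann, *Top-stable degenerations of finite dimensional representations I*, arXiv:1407.2665.
6. B. Huisgen-Zimmermann, *Fine and coarse moduli spaces in the representation theory of finite dimensional algebras*, arXiv:1407.2692.
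7. M. Reineke, *Every projective variety is a quiver Grassmannian*, arXiv:1204.5730.
8. C. M. Ringel, *Quiver Grassmannians and Auslander varieties for wild algebras*, arXiv:1305.4003.
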